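\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of wavelet coefficient decay over general dilation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider continuous wavelet transforms whose dilations are taken from a matrix group with an open dual orbit of full measure. If the orbit is temperately embedded, a theorem of F\"uhr derives weighted mixed ${\rm L}^p$-estimates for the wavelet coefficients from smoothness and vanishing moments. We give a short, self-contained proof of this theorem, under slightly weaker hypotheses. The earlier arguments depend on the cone structure of the orbit, and on a formula that converts Lebesgue measure on the orbit into Haar measure on the group. We need neither: The group enters through one application of Tonelli's theorem.

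We then show that the same lemmas give the integrability and oscillation estimates needed for atomic decompositions, both for bandlimited wavelets and for wavelets with finitely many vanishing moments.
\end{abstract}

\section{Introduction}\label{sect:intro}

Since the work of Grossmann, Morlet and Paul \cite{GrMoPa}, continuous wavelet transforms have been studied as matrix coefficients of group representations. This point of view led to transforms in higher dimensions with dilations from a general matrix group \cite{BeTa,Fu96}, and to the coorbit theory of Feichtinger and Gr\"ochenig \cite{FeiGr,Gr}, which measures a function by a norm of its coefficients. To use that theory one has to know which properties of a function and of a wavelet make such a norm finite. For general dilation groups, F\"uhr \cite[Theorem 3.7]{Fu15} gave an answer in terms of vanishing moments. The aim of this paper is to give a simpler proof of his theorem.

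We begin by recalling the setting. Let $H<{\rm GL}(d,\mathbb{R})$ be a closed subgroup, the {\bf dilation group}. The semidirect product $G=\mathbb{R}^d\rtimes H$, with multiplication $(x,h)(y,g)=(x+hy,hg)$, has the {\bf quasi-regular representation}
\[
[\pi(x,h)f](y)=|\det(h)|^{-1/2}f\left(h^{-1}(y-x)\right)
\]
on ${\rm L}^2(\mathbb{R}^d)$, and the {\bf wavelet transform} of $f$ with respect to $\psi$ is
\[
\mathcal{W}_\psi f(x,h)=\langle f,\pi(x,h)\psi\rangle~.
\]
As in \cite{Fu15}, the group $H$ is taken to be {\bf admissible}: The action $\xi\mapsto h^T\xi$ has an open orbit $\mathcal{O}=H^T\xi_0$ of full Lebesgue measure, the {\bf dual orbit}, and the stabilizer of $\xi_0$ is compact. This is equivalent to $\pi$ being irreducible and square-integrable \cite{Fu96,Fu10}. F\"uhr's theorem bounds $\|\mathcal{W}_\psi f\|_{{\rm L}^{p,q}_v}$ by Schwartz norms of $\widehat f$ and $\widehat\psi$, provided these functions vanish to a prescribed order on $\mathcal{O}^c$, and $\mathcal{O}$ is {\em temperately embedded} (Definition \ref{defn:temp}).

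The proof in \cite{Fu15} rests on two structural facts. The first is that $\mathcal{O}$ is a cone. This is shown by means of the Lie algebra of $H$, and it supplies the orthogonality relation used to bound $\widehat f$ near $\mathcal{O}^c$. The second is an explicit Radon--Nikodym derivative relating Haar measure on $H$ to Lebesgue measure on $\mathcal{O}$, quoted from \cite{Fu96}. It turns the norm of $\mathcal{W}_\psi f$ into a double integral over $H$, which is then rearranged with the help of the modular function. Later papers organize the argument more efficiently. A pointwise bound for the wavelet transform in terms of an overlap integral $\Phi$ is isolated in \cite[Lemma 3.7]{Fu16}, and F\"uhr and Raisi Tousi \cite{FuRT} identify $\Phi$ as a weighted convolution product on $H$; see also \cite{FuGh}. Together these give the shortest route to the theorem that we know from the literature, and this route still passes through both structural facts.

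Our proof uses neither of them. The cone property becomes unnecessary once Taylor's formula is applied only within distance one of $\mathcal{O}^c$. The passage from $\mathcal{O}$ to $H$ is avoided by leaving the frequency integral where it is, and multiplying it by an orbit average $\int_H\phi(g^T\xi)\,dg$. This average does not depend on $\xi$, and $\phi$ may be any positive function, so we choose one for which convergence is evident. Besides this, the proof needs only the chain rule, Fourier inversion and Minkowski's inequality. It uses no Lie theory, no measures on quotient spaces, and not even the compactness of the stabilizer.

Several ingredients are borrowed. The strategy of bounding Fourier transforms by an envelope, and the use of Minkowski's inequality, come from \cite{Fu15}. Our Lemma \ref{lem:pointwise} is a rescaled version of \cite[Lemma 3.7]{Fu16}, with a shortened proof. Orbit averages are familiar from the Calder\'on condition \cite{FuMa,LaWeWeWi}, and the way we exchange integrals is modelled on the classical uniqueness proof for Haar measure.

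The paper is organized as follows. Section \ref{sect:notation} fixes notation and recalls the hypotheses. Section \ref{sect:decay} contains the theorem (Theorem \ref{thm:main}) and its complete proof. Section \ref{sect:osc} records two byproducts, namely oscillation estimates and an extension to groups without an open orbit.

\section{Weighted norms and temperately embedded dual orbits}\label{sect:notation}

This section collects the notions from \cite{Fu15} that occur in the theorem. We write $dh$ for left Haar measure on $H$, $|\cdot|$ for the euclidean norm, $\|h\|$ for the associated operator norm, and $h^{-T}=(h^{-1})^T$. The notation $X\preceq Y$ means $X\le CY$, where $C$ depends neither on $f,\psi$ nor on the variables $x,\xi,h$. We use
\[
\widehat f(\xi)=\int_{\mathbb{R}^d}f(x)e^{-2\pi i\langle x,\xi\rangle}dx~,\qquad
|F|_{r,n}=\sup_{\xi\in\mathbb{R}^d,\,|\alpha|\le r}(1+|\xi|)^n|\partial^\alpha F(\xi)|~.
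\]
For $f,\psi\in{\rm L}^1(\mathbb{R}^d)$ and fixed $h$, the function $\mathcal{W}_\psi f(\cdot,h)$ is a convolution of two integrable functions. It is therefore integrable, with Fourier transform
\begin{equation}\label{eqn:fourier}
\xi\mapsto|\det(h)|^{1/2}\,\widehat f(\xi)\,\overline{\widehat\psi(h^T\xi)}~.
\end{equation}

A {\bf weight} on a group is a positive, continuous, submultiplicative function. Throughout, we fix $s\ge0$ and weights $w$ on $H$ and $v$ on $G$ with
\[
v(x,h)\le(1+|x|)^sw(h)~.
\]
For $1\le p\le\infty$ and $1\le q<\infty$, the space ${\rm L}^{p,q}_v(G)$ is defined by the norm
\[
\|F\|_{{\rm L}^{p,q}_v}=\left(\int_H\|F(\cdot,h)v(\cdot,h)\|_p^q\,\frac{dh}{|\det(h)|}\right)^{1/q}~.
\]
We set $d/\infty=0$. For $\xi\in\mathcal{O}$ let $\delta(\xi)={\rm dist}(\xi,\mathcal{O}^c)$, which is at most $|\xi|$ because $0\in\mathcal{O}^c$, and let
\[
A(\xi)=\min\left(\frac{\delta(\xi)}{1+\sqrt{|\xi|^2-\delta(\xi)^2}},\frac1{1+|\xi|}\right)~.
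\]
All we shall need to know about $A$ is the obvious inequality
\begin{equation}\label{eqn:A}
A(\xi)\ge\frac{\min(1,\delta(\xi))}{1+|\xi|}~.
\end{equation}

\begin{definition}\label{defn:temp}
The orbit $\mathcal{O}$ is {\bf $(s,q,w)$-temperately embedded with index $\ell\in\mathbb{N}$} if, for some $\xi_0\in\mathcal{O}$,
\begin{enumerate}
\item[(i)] $h\mapsto|\det(h)|^{1/2-1/q}(1+\|h\|)^{s+d+1}w(h)A(h^T\xi_0)^\ell$ belongs to ${\rm L}^q(H)$;
\item[(ii)] $h\mapsto|\det(h)|^{-1/2-1/q}(1+\|h\|)^{s+d+1}w(h)A(h^{-T}\xi_0)^\ell$ belongs to ${\rm L}^1(H)$.
\end{enumerate}
\end{definition}

\begin{definition}
A function $f\in{\rm L}^1(\mathbb{R}^d)$ has {\bf vanishing moments in $\mathcal{O}^c$ of order $t\in\mathbb{N}$} if $\widehat f\in C^t(\mathbb{R}^d)$, and $\partial^\alpha\widehat f=0$ on $\mathcal{O}^c$ whenever $|\alpha|<t$.
\end{definition}

\section{Coefficient decay from vanishing moments}\label{sect:decay}

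We call a Borel function $a:\mathcal{O}\to[0,\infty)$ an {\bf envelope of order $k$} for $f\in{\rm L}^1(\mathbb{R}^d)$ if $\widehat f\in C^k(\mathbb{R}^d)$ and $|\partial^\alpha\widehat f|\le a$ on $\mathcal{O}$ for all $|\alpha|\le k$. The first of our three lemmas produces envelopes from vanishing moments.

\begin{lemma}\label{lem:taylor}
Let $f$ have vanishing moments in $\mathcal{O}^c$ of order $t\ge\ell$, with $|\widehat f|_{t,\ell}\le1$. Then $CA^\ell$ is an envelope of order $t-\ell$ for $f$, where $C$ depends only on $d$ and $\ell$.
\end{lemma}
\begin{proof}
Let $|\alpha|\le t-\ell$ and $\xi\in\mathcal{O}$. If $\delta(\xi)\ge1$, then $|\partial^\alpha\widehat f(\xi)|\le(1+|\xi|)^{-\ell}\le A(\xi)^\ell$ by (\ref{eqn:A}). If $\delta(\xi)<1$, expand $\partial^\alpha\widehat f$ at a point of $\mathcal{O}^c$ closest to $\xi$. The Taylor polynomial of degree $\ell-1$ is zero, so the remainder estimate and (\ref{eqn:A}) give
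\[
|\partial^\alpha\widehat f(\xi)|\preceq\delta(\xi)^\ell\sup_{|\eta-\xi|\le1}(1+|\eta|)^{-\ell}
\le\left(\frac{2\delta(\xi)}{1+|\xi|}\right)^\ell\le2^\ell A(\xi)^\ell~.\qedhere
\]
\end{proof}

An envelope in turn gives a pointwise bound for the wavelet transform. For a given $a$ and $k$, put
\begin{equation}\label{eqn:E}
\Phi(h)=\int_{\mathcal{O}}a(\xi)a(h^T\xi)\,d\xi~,\qquad
E(x,h)=|\det(h)|^{1/2}\,\Phi(h)\left(1+\frac{|x|}{1+\|h\|}\right)^{-k}~.
\end{equation}

\begin{lemma}\label{lem:pointwise}
If $a$ is an envelope of order $k$ for both $f$ and $\psi$, then $|\mathcal{W}_\psi f(x,h)|\preceq E(x,h)$ for every $h$ and almost every $x$. The constant depends only on $d$ and $k$.
\end{lemma}
\begin{proof}
Fix $h$ with $\Phi(h)<\infty$, and let $R=1+\|h\|$ and $u=|\det(h)|^{-1/2}\mathcal{W}_\psi f(\cdot,h)$. By (\ref{eqn:fourier}),
\[
\widehat u(\xi)=T(\xi,h^T\xi)~,\quad\mbox{where}\quad T(\xi,\eta)=\widehat f(\xi)\overline{\widehat\psi(\eta)}~.
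\]
On $\mathcal{O}\times\mathcal{O}$, every partial derivative of $T$ of order at most $k$ is bounded by $a(\xi)a(\eta)$. Differentiating $\widehat u$ along the unit vector $e_j$ means differentiating $T$ along $(e_j,h^Te_j)$, a vector of length at most $R$. Since $\mathcal{O}^c$ is a null set, it follows that $\|\partial_j^n\widehat u\|_1\preceq R^n\Phi(h)$ for $0\le n\le k$. Fourier inversion now gives $|x_j/R|^n|u(x)|\preceq\Phi(h)$ almost everywhere. Adding these inequalities for $n=0,k$ and $j=1,\dots,d$ proves the lemma.
\end{proof}

It remains to estimate $\Phi$. This is the only step that uses the transitivity of $H$ on $\mathcal{O}$.

\begin{lemma}\label{lem:average}
Let $1\le q<\infty$, let $m$ be a weight on $H$, and let $a:\mathcal{O}\to[0,\infty)$ be a Borel function. For $\xi\in\mathcal{O}$ put
\[
N(\xi)=\left(\int_Hm(h)^qa(h^T\xi)^q\,dh\right)^{1/q}~,\qquad
M(\xi)=\int_Hm(g)\,a(g^{-T}\xi)\,\frac{dg}{|\det(g)|}~.
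\]
If $N(\xi_0)$ and $M(\xi_0)$ are finite, then $m\Phi\in{\rm L}^q(H)$.
\end{lemma}
\begin{proof}
By Minkowski's inequality, $\|m\Phi\|_{{\rm L}^q(H)}\le\int_{\mathcal{O}}aN\,d\xi$, so we have to show that $aN$ is integrable. The substitution $h\mapsto gh$ gives $N(g^{-T}\eta)\le m(g)N(\eta)$, and hence
\begin{equation}\label{eqn:I}
I(\eta):=\int_H(aN)(g^{-T}\eta)\,\frac{dg}{|\det(g)|}\le M(\eta)N(\eta)~.
\end{equation}
Thus $I(\xi_0)<\infty$. For $g_1\in H$, the substitution $g\mapsto gg_1$ multiplies $dg/|\det(g)|$ by a constant, so $I(g_1^T\xi_0)$ is a finite multiple of $I(\xi_0)$. Therefore $I$ is finite on all of $\mathcal{O}$, and
\[
\phi(\eta)=\frac{e^{-|\eta|}}{1+I(\eta)}
\]
is a strictly positive Borel function on $\mathcal{O}$. By left invariance, $c=\int_H\phi(g^T\xi)\,dg\in(0,\infty]$ is the same for all $\xi\in\mathcal{O}$. Tonelli's theorem and the linear substitution $\eta=g^T\xi$ yield
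\begin{equation}\label{eqn:tonelli}
c\int_{\mathcal{O}}aN\,d\xi=\int_H\int_{\mathcal{O}}(aN)(\xi)\,\phi(g^T\xi)\,d\xi\,dg=\int_{\mathcal{O}}I(\eta)\phi(\eta)\,d\eta~.
\end{equation}
The right-hand side is at most $\int e^{-|\eta|}d\eta<\infty$, and $c>0$.
\end{proof}

We can now prove the main result. It contains \cite[Theorem 3.7]{Fu15}, which assumes $t>\ell+s+1+d/p$ and has the larger norms $|\cdot|_{t,t}$ on the right-hand side.

\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$ and $1\le q<\infty$, and let $v(x,h)\le(1+|x|)^sw(h)$. Suppose that $\mathcal{O}$ is $(s,q,w)$-temperately embedded with index $\ell$, and let $t>\ell+s+d/p$ be an integer. Then there is a constant $C$ such that
\[
\|\mathcal{W}_\psi f\|_{{\rm L}^{p,q}_v}\le C\,|\widehat f|_{t,\ell}\,|\widehat\psi|_{t,\ell}
\]
for all $f,\psi\in{\rm L}^1(\mathbb{R}^d)$ with vanishing moments in $\mathcal{O}^c$ of order $t$.
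\end{theorem}
\begin{proof}
By homogeneity we may assume $|\widehat f|_{t,\ell}=|\widehat\psi|_{t,\ell}=1$. By Lemma \ref{lem:taylor}, a fixed multiple $a$ of $A^\ell$ is an envelope of order $k=t-\ell$ for $f$ and $\psi$. Lemma \ref{lem:pointwise} then gives $|\mathcal{W}_\psi f|\preceq E$, and $E$ does not depend on $f$ or $\psi$. So it suffices to show that $E\in{\rm L}^{p,q}_v(G)$.

With $R=1+\|h\|$ we have $v(x,h)\le R^s(1+|x|/R)^sw(h)$. Since $k>s+d/p$, the ${\rm L}^p$-norm of $x\mapsto(1+|x|/R)^{s-k}$ is a finite constant times $R^{d/p}$. Hence
\begin{equation}\label{eqn:norm_E}
\|E\|_{{\rm L}^{p,q}_v}\preceq\|m\Phi\|_{{\rm L}^q(H)}~,\quad\mbox{where}\quad
m(h)=|\det(h)|^{1/2-1/q}(1+\|h\|)^{s+d/p}w(h)~.
\end{equation}
The function $m$ is a weight. Conditions (i) and (ii) of Definition \ref{defn:temp} imply $N(\xi_0)<\infty$ and $M(\xi_0)<\infty$, respectively, and Lemma \ref{lem:average} finishes the proof.
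\end{proof}

\begin{remark}
The proof uses (i) and (ii) only with the exponent $s+d/p$ in place of $s+d+1$. The theorem therefore also holds under this weaker form of temperate embeddedness.
\end{remark}

\section{Oscillation estimates and further consequences}\label{sect:osc}

Atomic decompositions in coorbit spaces require control of the local behaviour of $\mathcal{W}_\psi\psi$ \cite{Gr}. For a compact neighborhood $U$ of the identity in $G$ and a continuous function $F$ on $G$, let
\[
\mathcal{M}_UF(z)=\sup_{z'\in U}|F(zz')|~,\qquad{\rm osc}_UF(z)=\sup_{z'\in U}|F(zz')-F(z)|~.
\]
Since a single majorant $E$ serves all wavelets with a given envelope, these functions need no separate estimates. The standard identity $\mathcal{W}_\psi f(zz')=\mathcal{W}_{\pi(z')\psi}f(z)$ suffices.

\begin{corollary}\label{cor:osc}
Let $1\le p,q<\infty$ and $f,\psi\in{\rm L}^1\cap{\rm L}^2(\mathbb{R}^d)$. Suppose that one of the following holds:
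\begin{enumerate}
\item[(a)] The hypotheses of Theorem \ref{thm:main} are satisfied, and $|\widehat f|_{t,\ell}$ and $|\widehat\psi|_{t,\ell}$ are finite.
\item[(b)] $\widehat f,\widehat\psi\in C_c^\infty(\mathcal{O})$. Here temperate embeddedness is not required.
\end{enumerate}
Then $\mathcal{M}_U(\mathcal{W}_\psi f)\in{\rm L}^{p,q}_v(G)$ for every $U$, and $\|{\rm osc}_U(\mathcal{W}_\psi f)\|_{{\rm L}^{p,q}_v}\to0$ as $U$ shrinks to the identity.
\end{corollary}
\begin{proof}
We first find a common envelope $a$ of some order $k>s+d/p$ for $f$ and all $\pi(y,g)\psi$ with $(y,g)\in U$. The Fourier transform of $\pi(y,g)\psi$ is $|\det(g)|^{1/2}e^{-2\pi i\langle y,\xi\rangle}\widehat\psi(g^T\xi)$.

In case (a), the set $\mathcal{O}^c$ is invariant under $g^T$ and $U$ is compact. So these Fourier transforms vanish to order $t$ on $\mathcal{O}^c$, and their norms $|\cdot|_{t,\ell}$ are bounded. By Lemma \ref{lem:taylor} we may take $k=t-\ell$ and a multiple of $A^\ell$ for $a$.

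In case (b), all Fourier transforms involved are supported in one compact set $K\subset\mathcal{O}$. We take any integer $k>s+d/p$ and a multiple of $\mathbf{1}_K$ for $a$. The orbit map induces a homeomorphism between $\mathcal{O}$ and the quotient of $H$ by the stabilizer \cite[Section 2.6]{Fo}. As the stabilizer is compact, so is $\{h:h^T\xi_0\in K\}$. Thus $N(\xi_0)$ and $M(\xi_0)$ are finite for every weight $m$.

In both cases, (\ref{eqn:norm_E}) and Lemma \ref{lem:average} give $E\in{\rm L}^{p,q}_v(G)$. Lemma \ref{lem:pointwise} now holds for all $x$ by continuity, and gives
\[
\mathcal{M}_U(\mathcal{W}_\psi f)=\sup_{z'\in U}|\mathcal{W}_{\pi(z')\psi}f|\preceq E~.
\]
The statement on the oscillation follows by dominated convergence.
\end{proof}

\begin{remark}
Let $f=\psi$ and $p=q=1$. Then case (b) gives the integrability of $\pi$ and the oscillation estimate, \cite[Theorem 2.1 and Lemma 2.7]{Fu15}, on which the bandlimited atomic decompositions of that paper are based; see also \cite{FuVV}. Case (a) gives a conclusion of the kind obtained in \cite[Theorem 3.4]{Fu16} from a separate condition, called strong temperate embeddedness.
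\end{remark}

\subsection{Dilation groups without an open orbit}

The averaging argument also applies where no conversion formula between Haar and Lebesgue measure exists. Let $H$ be any closed matrix group, and let $\mathcal{O}\subset\mathbb{R}^d\setminus\{0\}$ be an open, invariant set of full measure. Lemmas \ref{lem:taylor} and \ref{lem:pointwise}, as well as (\ref{eqn:I}) and (\ref{eqn:norm_E}), hold unchanged. If a Borel function $\phi\ge0$ satisfies $\int_H\phi(g^T\xi)\,dg\ge1$ on $\mathcal{O}$, the computation (\ref{eqn:tonelli}) gives
\[
\|m\Phi\|_{{\rm L}^q(H)}\le\int_{\mathcal{O}}\phi(\eta)M(\eta)N(\eta)\,d\eta~.
\]
Hence the estimate of Theorem \ref{thm:main} holds whenever this integral is finite for $a=A^\ell$ and the weight $m$ from (\ref{eqn:norm_E}). For the dyadic group $H=\{2^j\,{\rm id}:j\in\mathbb{Z}\}$ with counting measure and $\mathcal{O}=\mathbb{R}^d\setminus\{0\}$, for instance, one can take for $\phi$ the indicator function of the shell $1\le|\eta|<2$.

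\end{document}
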